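# Rulings count augmentations: a proof by orbits and stabilizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Su's theorem that ruling polynomials compute the augmentation numbers of Legendrian tangles, for every generic front, grading and admissible set of base points. At a graded crossing, a group acts on a projective line with two orbits. The orbits give the cell decomposition of the augmentation variety. The stabilizers give the relation between switches and returns that turns the point count into the ruling polynomial.

## 1. Introduction

Let $T$ be an oriented Legendrian tangle with $B$ base points and a Maslov potential $\mu$ with values in $\mathbb Z/2N$. Let $m\ge0$ divide $2N$. Fix $m$-graded normal rulings $\rho_L,\rho_R$ of the two ends of $T$. For an $m$-graded normal ruling $\rho$ of $T$ with these ends, put

$$w(\rho)=\#\text{switches}-\#\text{right cusps}=-\chi(\rho).$$

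Let $r(\rho)$ be the number of graded returns, plus the number of right cusps if $m=1$. The ruling polynomial is

$$R(z)=\langle\rho_L|R^m_T(z)|\rho_R\rangle=\sum_\rho z^{w(\rho)}.$$

Let $X=\mathrm{Aug}_m(T,\epsilon_L,\rho_R)$ be the variety of $m$-graded augmentations that restrict to a given $\epsilon_L$ of type $\rho_L$ on the left and have type $\rho_R$ on the right. All these terms are defined in §2.

**Theorem A** (the main theorem, [Su, Theorem 4.19]). *Suppose that every component of $T$ containing a right cusp carries a base point. Let $\epsilon_L$ be the canonical augmentation of type $\rho_L$, and let $\delta$ be the top degree of $R$. For every prime power $q$,*

$$q^{-\dim X(\mathbb C)}\,|X(\mathbb F_q)|=q^{-(\delta+B)/2}\,z^B R(z),\qquad z=q^{1/2}-q^{-1/2}.$$

The left side is the augmentation number. If there is no ruling, $X$ is empty and both sides are read as $0$.

**Theorem B** ([Su, Theorem 5.10]). *Suppose that every right cusp carries a base point. Over any field, and for any $\epsilon_L$ of type $\rho_L$, there is a partition into locally closed subvarieties*

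$$X=\bigsqcup_\rho X_\rho,\qquad X_\rho\cong\mathbb G_m^{\,w(\rho)+B}\times\mathbb A^{r(\rho)}.$$

### Previous work

Ng and Sabloff [NS] counted the augmentations of a knot over $\mathbb F_2$ by rulings, for $m$ zero or odd. Henry and Rutherford [HR] proved Theorem A for links, and Su [Su] proved both theorems for tangles. An, Bae and Su [ABS] extended Su's approach to Legendrian graphs.

There are related results for sheaves [STZ] and for $\mathbb Z$-graded flagged complexes [Ha]. For braid varieties, the ruling decomposition agrees with Deodhar's [ACHLLW].

The proofs in [HR] and [Su] have two separate parts. A calculus of handleslide diagrams produces the cells. A combinatorial statistic on pairings then shows that $w+2r$ is constant.

### What is new

The contribution is the proof. Both parts are derived from one short statement, Lemma 2.

| Ingredient of [Su] | Replacement |
|---|---|
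| Seven types of handleslide moves, and separate computations for three kinds of switch and three kinds of return (§§5.2–5.3) | The orbits in Lemma 2 |
| The statistic $A(\rho)$ and its variation (Proposition 4.22) | The stabilizers in Lemma 2, and a direct sum at cusps |
| Existence of Barannikov's normal form, and a canonical algebraic section over each orbit (Lemmas 4.5 and 5.7) | Not needed: the basis given at the left end is carried along |

We start from the definition of the differential and use no theorem about augmentations or rulings. Theorems A and B are proved in §§2–5. Section 6 obtains the non-acyclic version and the isotopy invariance of $R$ by the same means. It also proves Theorem B under the weaker hypothesis of Theorem A.

Several ideas are borrowed.

- Reading an augmentation as a sequence of complexes is standard [FR, HR, Su], as is changing base points by rescaling [NR, Su].
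- The possible changes of a pairing under a transposition were found by Barannikov [Ba] and related to rulings in [CP].
- Updating a basis through transpositions is familiar in persistent homology [CEM].
- Two-orbit arguments on a projective line are classical in the study of Bruhat orders [De, RS].
- The automorphism groups we use appear in [Ha, §2.1], and Su interprets his statistic through orbit dimensions [Su, Corollary 5.8]. We never need to compute these dimensions.

## 2. Definitions

The *events* of the front are its crossings, its cusps, and its base points away from cusps. They have distinct $x$-coordinates. Base points avoid crossings and left cusps. A right cusp carrying a base point is *marked*. At each cusp, $\mu(\text{upper strand})=\mu(\text{lower strand})+1$.

Take a vertical *slice* at each end of $T$ and between consecutive events. Number the strands in each slice from the top. A crossing or cusp *at $k$* involves strands $k,k+1$. When comparing the two sides of a cusp, we skip the labels $k,k+1$ on the side with fewer strands. A crossing is *graded* if $\mu(k)\equiv\mu(k+1)\pmod m$.

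### Rulings

A *pairing* of a slice is a fixed-point-free involution $\sigma$ of its strands such that $\mu(i)\equiv\mu(\sigma(i))+1\pmod m$ whenever $i<\sigma(i)$.

Suppose $\sigma(k)\ne k+1$, and let $\sigma^*$ be the conjugate of $\sigma$ by the transposition $(k\ k{+}1)$. Call $\sigma$ *normal* at $k$ if the pairs containing $k$ and $k+1$ span disjoint or nested intervals. Otherwise call it *interlaced*. Exactly one of $\sigma,\sigma^*$ is normal.

An *$m$-graded normal ruling*, or simply a *ruling*, assigns a pairing to each slice according to the following rules ([HR, §2.1], [Su, §6.3]).

- A base point changes nothing.
- A left cusp adds the pair $\{k,k+1\}$. A right cusp requires this pair and removes it.
- A crossing requires $\sigma(k)\ne k+1$ and changes $\sigma$ to $\sigma^*$. If the crossing is graded and $\sigma$ is normal, the pairing may instead remain $\sigma$. This is a *switch*.

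A graded crossing that is not a switch is a *departure* if the pairing on its left is normal, and a *return* otherwise. We use these two words only for graded crossings.

### Augmentations

We use the bordered Chekanov–Eliashberg algebra [Ng, Si], with the conventions of [Su, Definitions 3.1–3.4]. Its generators are:

- an invertible closed element $t$ of degree $0$ for each base point;
- an element $c$ of degree $\mu(k)-\mu(k+1)$ for each crossing, with strands numbered on its left;
- an element $c$ of degree $1$ for each right cusp;
- an element $a_{ij}$ of degree $\mu(i)-\mu(j)-1$ for each pair $i<j$ of left endpoints, with $\partial a_{ij}=\sum_{i<l<j}(-1)^{\mu(i)-\mu(l)}a_{il}a_{lj}$.

The differential $\partial c$ is a weighted count of immersed discs with boundary on the front, on which $x$ has its only local maximum at $c$. Such a disc is swept out from right to left by vertical segments. After the start, these segments may split or close up, but they never appear or merge. The count is therefore a recursion.

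For strands $i<j$ in a slice, let $A_{ij}$ be the total weight of all ways to continue the segment $[i,j]$ to the left. At the left end, $A_{ij}=a_{ij}$. Write $A$ and $A'$ for the matrices just left and right of an event. Listing the permitted moves with their weights gives the rules below.

In these rules, $i$ lies above the event, $j$ lies below it, and unlisted entries are unchanged. At a base point or marked cusp, $\lambda=t^{\pm1}$ according to the orientation. At an unmarked cusp, $\lambda=1$.

- **Base point on strand $k$.** $A'_{ik}=A_{ik}\lambda$ and $A'_{kj}=\lambda^{-1}A_{kj}$.
- **Left cusp.** The segment $[k,k+1]$ closes up, so $A'_{k,k+1}=1$. The other entries with an index $k$ or $k+1$ vanish.
- **Crossing $c$.** Here $\partial c=A_{k,k+1}$ and $A'_{k,k+1}=0$. An end of a segment follows its strand or turns a convex corner, so
$$\begin{aligned}A'_{ik}&=A_{i,k+1}+A_{ik}c,& A'_{i,k+1}&=A_{ik},\\ A'_{k+1,j}&=A_{kj}-(-1)^{|c|}cA_{k+1,j},& A'_{kj}&=A_{k+1,j}.\end{aligned}$$
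- **Right cusp $c$.** Here $\partial c=\lambda+A_{k,k+1}$. A segment passes over the cusp or splits there in one of four ways, so
$$A'_{ij}=A_{ij}+\lambda^{-1}(A_{i,k+1}+A_{ik}c)(A_{kj}+cA_{k+1,j}).$$

An *$m$-graded augmentation* over a field $K$ is a ring homomorphism $\epsilon$ to $K$ with $\epsilon\partial=0$ that kills the generators of degree $\not\equiv0\pmod m$. From now on, $c,\lambda,A_{ij}$ denote values under $\epsilon$.

### Flagged complexes

A *flagged complex* $(V,F,d)$ consists of a $\mathbb Z/m$-graded vector space, a complete flag $V=F_1\supset\dots\supset F_{n+1}=0$ of graded subspaces, and a differential of degree $-1$ with $dF_i\subset F_{i+1}$.

Given an augmentation and a slice with $n$ strands, take a basis $e_i$ of degrees $\mu(i)$ and set

$$F_i=\langle e_i,\dots,e_n\rangle,\qquad de_i=(-1)^{\mu(i)}\sum_{j>i}A_{ij}e_j.$$

At the left end, the conditions on the $a_{ij}$ say exactly that this is a flagged complex. We identify it with $\epsilon_L$. The next lemma shows that every other slice also carries a flagged complex.

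**Lemma 1.** *The events impose the following equations and have the following effects.*

1. *A base point replaces $e_k$ by $\lambda^{-1}e_k$ in the same complex.*
2. *A left cusp adds a direct summand with $de_k=\pm e_{k+1}$.*
3. *A crossing imposes $A_{k,k+1}=0$. It replaces $(e_k,e_{k+1})$ by $(e_{k+1},\,e_k-ce_{k+1})$ in the same complex.*
4. *A right cusp imposes $A_{k,k+1}=-\lambda$. It takes the quotient by $\langle v,dv\rangle$, where $v=e_k-ce_{k+1}$.*

*Proof.* The first three statements are the rules above, written in terms of $d$. For the fourth, the relations $v=dv=0$ read

$$e_k=ce_{k+1},\qquad e_{k+1}=\lambda^{-1}\sum_{j>k+1}(A_{kj}+cA_{k+1,j})e_j. \tag{1}$$

Substituting them into $de_i$ gives the rule for $A'_{ij}$. In (3) and (4), the grading condition on $c$ says that $e_k-ce_{k+1}$ is homogeneous. ∎

A *$\sigma$-basis* of a flagged complex consists of homogeneous vectors $f_i\in F_i\setminus F_{i+1}$ such that $df_i=f_{\sigma(i)}$ for $i<\sigma(i)$ and $df_i=0$ otherwise. A complex has *type* $\sigma$ if it has such a basis. Equivalently, it lies in the orbit $\mathcal O_m(\sigma)$ of [Su]. The *canonical* augmentation of type $\sigma$ is the one for which $(e_i)$ is a $\sigma$-basis.

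In a complex of type $\sigma$, the rank of $d\colon F_i\to V/F_{j+1}$ is the number of pairs contained in $[i,j]$. These numbers determine $\sigma$, so a complex has at most one type. In particular,

$$A_{k,k+1}\ne0\iff\sigma(k)=k+1. \tag{2}$$

## 3. Two orbits

Let $(V,F,d)$ have a $\sigma$-basis $f$, with $\sigma(k)\ne k+1$. For a homogeneous line $L$ in the plane $W=F_k/F_{k+2}$, let $F^L$ be the flag obtained by replacing $F_{k+1}$ with the preimage of $L$. Since $dF_k\subset F_{k+2}$, each $(V,F^L,d)$ is a flagged complex. By Lemma 1, passing a crossing amounts to choosing the line $L=[e_k-ce_{k+1}]$.

The line $[f_{k+1}]$ gives type $\sigma$. The line $[f_k]$ gives type $\sigma^*$, with the basis $f^*$ obtained by exchanging $f_k$ and $f_{k+1}$.

Let $H$ be the group of degree-preserving automorphisms of $(V,d)$ that preserve $F_i$ for all $i\ne k+1$. It acts on the homogeneous lines in $W$, and

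$$\mathrm{Stab}_H(L)=\mathrm{Aut}(V,F^L,d). \tag{3}$$

If $f_k$ and $f_{k+1}$ have different degrees, there are only two homogeneous lines, and $H$ fixes both. Otherwise every line is homogeneous. Exchanging the roles of $f$ and $f^*$ if necessary, we are then in the situation of the following lemma.

**Lemma 2.** *Suppose that $f_k,f_{k+1}$ have the same degree and that $\sigma$ is normal at $k$. Then $H$ has two orbits on $\mathbb P(W)$. One is the point $[f_k]$, of interlaced type $\sigma^*$. The other is the complementary affine line, of normal type $\sigma$.*

*Proof.* Define a linear map $\theta$ by $\theta f_{k+1}=f_k$. If the two pairs are nested, also put $\theta f_{\sigma(k+1)}=f_{\sigma(k)}$. Let $\theta$ kill all other basis vectors. Then $\theta$ has degree $0$ and $\theta^2=0$.

The map $\theta$ commutes with $d$. For nested pairs, it maps one two-term summand of the complex isomorphically onto the other. For disjoint pairs, $df_k=0$ and no $df_i$ equals $f_{k+1}$, so $d\theta=\theta d=0$.

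It also preserves $F_i$ for $i\ne k+1$, because nesting implies $\sigma(k+1)<\sigma(k)$.

Thus $1+y\theta\in H$ for every scalar $y$, and this element carries $[f_{k+1}]$ to $[f_{k+1}+yf_k]$. The only remaining line, $[f_k]$, has a different type and so lies in a different orbit. ∎

## 4. Orbits give the cells

*Proof of Theorem B.* We drop the condition at the right end and prove the following by induction on the number of events.

> For each augmentation extending $\epsilon_L$, every slice has a type, and these types form a ruling. For each ruling $\rho$ starting at $\rho_L$, the augmentations with types $\rho$ form a locally closed subvariety $X_\rho$ of the stated form. On $X_\rho$, the last complex has a $\sigma$-basis $f$ whose coordinates in $(e_i)$ are regular functions, where $\sigma$ is the last pairing of $\rho$.

Varieties are reduced. All formulas below are defined over $K$ and are valid over its extensions.

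With no events, the claim is the hypothesis on $\epsilon_L$. Now add one event on the right, and consider the extensions of the points of one cell $Y=X_\rho$.

**Base point.** The new variable $t$ contributes a factor $\mathbb G_m$. Keep $f$.

**Left cusp.** There is no new variable. Add $e_k$ and $de_k$ to $f$.

**Marked right cusp.** By (2), the equation $\lambda=-A_{k,k+1}$ is solvable exactly when $\sigma(k)=k+1$. It then determines $t$ as a regular function. The variable $c$ is free if $m=1$ and zero otherwise.

By (1), the quotient map sends $e_k$ and $e_{k+1}$ into $\langle e_j:j>k+1\rangle$. It therefore preserves the leading term of $f_i$ for $i\ne k,k+1$. Since it is a chain map, the images of these $f_i$ form the required basis.

**Crossing.** By (2), there is no extension if $\sigma(k)=k+1$. Otherwise the new equation holds identically. If the crossing is not graded, then $c=0$, the new type is $\sigma^*$, and we take the basis $f^*$.

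If the crossing is graded, $c$ is free. Modulo $F_{k+2}$, write

$$e_k=uf_k+pf_{k+1},\qquad e_{k+1}=u'f_{k+1},$$

where $u,u',p$ are regular on $Y$ and $u,u'$ are invertible. The new line is

$$[e_k-ce_{k+1}]=[f_k+yf_{k+1}],\qquad y=(p-cu')/u.$$

So we may use $y$ in place of $c$ as the last coordinate on $Y\times\mathbb A^1$. Let $\theta$ be the map of Lemma 2, built from whichever of $f,f^*$ has normal type. The lemma gives the following table.

| $\sigma$ | Values of $y$ | New basis | New type | Step | Factor |
|---|---|---|---|---|---|
| normal | $y=0$ | $f^*$ | $\sigma^*$ | departure | point |
| normal | $y\ne0$ | $(1+y^{-1}\theta)f$ | $\sigma$ | switch | $\mathbb G_m$ |
| interlaced | all | $(1+y\theta)f^*$ | $\sigma^*$ | return | $\mathbb A^1$ |

At every event the new basis is regular, and the possible new types are exactly those allowed in a ruling.

There is one factor $\mathbb G_m$ for each switch and each base point away from the cusps. Since all right cusps are marked, this makes $w+B$ factors. There are $r$ factors $\mathbb A^1$. This completes the induction. Keeping only the rulings that end at $\rho_R$ gives the theorem. ∎

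## 5. Stabilizers give the count

For a pairing $\sigma$ of a slice, let $\alpha(\sigma)$ be the dimension of the automorphism group of a flagged complex of type $\sigma$ over $\mathbb C$. Let $g$ be the number of graded crossings of $T$.

**Lemma 3.** *The number $C=w(\rho)+2r(\rho)$ is the same for all rulings from $\rho_L$ to $\rho_R$. If $T$ has no cusps, then $C=g+\alpha(\rho_L)-\alpha(\rho_R)$.*

*Proof.* We follow $\alpha$ along a ruling. It is unchanged at base points and switches. By (3), it is also unchanged at ungraded crossings, where both stabilizers equal $H$.

At a graded crossing, Lemma 2 and (3) give $\alpha=\dim H$ for the interlaced type and $\alpha=\dim H-1$ for the normal type. Hence $\alpha$ rises by $1$ at a departure and falls by $1$ at a return.

At a cusp, the larger complex splits as $V=V'\oplus P$, compatibly with the flag. Here $P=\langle f_k,f_{k+1}\rangle$, and $V'$ is spanned by the other $f_i$. Write $\mathrm{Hom}$ for filtration-preserving chain maps of degree $0$. Then $\mathrm{Aut}$ is open in $\mathrm{End}$, and

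$$\mathrm{End}(V)=\mathrm{End}(V')\oplus\mathrm{Hom}(P,V)\oplus\mathrm{Hom}(V',P).$$

A map $P\to V$ is given by the image of $f_k$, which is an arbitrary vector of degree $\mu(k)$ in $F_k$. A map $V'\to P$ has the form

$$v\mapsto\beta(dv)f_k+\beta(v)f_{k+1},$$

where $\beta$ is an arbitrary linear form on $V'/F_{k+2}$ supported in degree $\mu(k+1)$. Both dimensions depend only on $\mu$ and $k$. So the change of $\alpha$ at a cusp does not depend on the ruling.

Summing over all events, we get

$$\alpha(\rho_R)-\alpha(\rho_L)=\#\text{departures}-\#\text{returns}+\kappa,$$

where $\kappa$, the total contribution of the cusps, is independent of $\rho$. Every graded crossing is a switch, a departure or a return. Therefore

$$\#\text{switches}+2\,\#\text{returns}=g+\kappa+\alpha(\rho_L)-\alpha(\rho_R).$$

The remaining terms in $w+2r$ depend only on $m$ and the number of right cusps. ∎

*Proof of Theorem A.* First suppose that all right cusps are marked. Theorem B, Lemma 3 and the identity $q-1=q^{1/2}z$ give

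$$|X(\mathbb F_q)|=\sum_\rho(q-1)^{w(\rho)+B}q^{r(\rho)}=q^{(C+B)/2}z^BR(z) \tag{4}$$

and

$$\dim X(\mathbb C)=\max_\rho\bigl(w(\rho)+B+r(\rho)\bigr)=B+\frac{C+\delta}{2}.$$

Dividing (4) by $q^{\dim X(\mathbb C)}$ proves the theorem in this case.

In general, mark the unmarked right cusps one at a time. Each new base point multiplies the right side of the theorem by $q^{-1/2}z=(q-1)/q$. It therefore suffices to show that the new variety $X^+$ is isomorphic to $X\times\mathbb G_m$. If $t$ is the new variable, then $X=\{t=1\}\subset X^+$.

By hypothesis, some arc $\gamma$ in the interior of $T$ joins the new base point to an old one. Fix $u\in\mathbb G_m$. In each slice, put $u_i=u$ if strand $i$ lies on $\gamma$, and $u_i=1$ otherwise. Rescale the variables as follows:

- At a crossing or right cusp, multiply $c$ by $u_k/u_{k+1}$, read on the left.
- At a right cusp, multiply $\lambda$ by the same factor. This factor is $1$ unless the cusp is an end of $\gamma$, so unmarked cusps keep $\lambda=1$.
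- At a base point on strand $k$, multiply $\lambda$ by $u_k^{\rm left}/u_k^{\rm right}$.

By the recursion of §2, each $A_{ij}$ is multiplied by $u_i/u_j$. In other words, each $e_i$ is replaced by $u_ie_i$. This preserves the equations, the types and $\epsilon_L$.

We obtain an action of $\mathbb G_m$ on $X^+$ that multiplies $t$ by $u^{\pm1}$. The action map $\mathbb G_m\times\{t=1\}\to X^+$ is thus an isomorphism. ∎

**Example.** Take four strands with potentials $2,1,1,0$, three crossings at $k=2$, and $\rho_L=\rho_R=(12)(34)$. Writing S, D and R for switch, departure and return, the rulings are SSS, SDR and DRS. Hence

$$|X(\mathbb F_q)|=(q-1)^3+2q(q-1)=q^{3/2}(z^3+2z),$$

in agreement with the direct calculation in [Su, Example 4.25].

## 6. Complements

### 6.1. Cells without marked cusps

*Theorem B holds under the base-point hypothesis of Theorem A.*

The action just constructed preserves each stratum. Suppose $X_\rho^+\cong\mathbb G_m^a\times\mathbb A^b$. The invertible function $t$ is a constant times a monomial in the torus coordinates. Along an orbit, each torus coordinate is a constant times a power of $u$, while $t$ has degree $\pm1$ in $u$.

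The exponents of $t$ therefore have greatest common divisor $1$, so $t$ can be taken as one of the torus coordinates. Hence $X_\rho=\{t=1\}\cong\mathbb G_m^{a-1}\times\mathbb A^b$. Remove the added base points one at a time.

### 6.2. Unpaired strands

The generalized rulings of [LR] and [Su, §6.3] allow unpaired strands. For such a strand put $\sigma(i)=\infty$, assign it the interval $[i,\infty]$, and set $f_\infty=0$.

The arguments above apply unchanged, except at a graded crossing of two unpaired strands. There the vectors $(f_{k+1},\,f_k+yf_{k+1})$ give a basis of the same type for every $y$. Such a crossing contributes a factor $\mathbb A^1$ and leaves $\alpha$ unchanged.

Let $h(\rho)$ count these crossings. The cells become $\mathbb G_m^{w+B}\times\mathbb A^{r+h}$, and the constant of Lemma 3 becomes $C=w+h+2r$. The same calculation proves Theorem A with

$$\delta=\max_\rho(w+h),\qquad R=\sum_\rho z^{w}q^{h/2}=\sum_\rho z^{w+h}\Bigl(\frac q{q-1}\Bigr)^{h}.$$

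This is Su's generalized formula.

### 6.3. Composition and invariance

*The matrices $\langle\rho_L|R_T^m|\rho_R\rangle$ multiply under concatenation and are Legendrian isotopy invariants* [Su, Theorem 2.10].

They multiply because rulings concatenate and $w$ is additive. For invariance we use the Reidemeister theorem for fronts [Sw]. Legendrian isotopy is generated by the three moves below, their reflections, and exchanges of the $x$-order of two vertically separated events. The definition of a ruling is symmetric under the reflections, with $\mu$ negated when top and bottom are exchanged. By multiplicativity, we may assume that $T$ contains only the events of the move.

*Exchanges involving a cusp.* Adding or removing an adjacent pair does not affect the relative order of the other strands. The rulings therefore correspond, with the same switches.

*Move I* inserts a left cusp at $k+1$, a graded crossing at $k$, and a right cusp at $k+1$. The crossing must be a switch. This is allowed, because an adjacent pair is never interlaced. The total weight is $z\cdot z^{-1}=1$.

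*Move II* replaces a left cusp at $k+1$ by a left cusp at $k$ followed by crossings at $k+1$ and $k$. A switch at the first crossing would leave $k,k+1$ paired at the second, which is forbidden. Without that switch, the pairing at the second crossing is interlaced. So neither crossing is a switch, and the rulings correspond.

*Move III and exchanges of two crossings.* These moves involve no cusps and preserve $g$, so they preserve $C$ by Lemma 3. By (4), it suffices to show that they preserve $|X(\mathbb F_q)|$ for all $q$.

For two separated crossings, the basis changes of Lemma 1 commute and do not affect each other's equations. For move III, the crossings are at $k,k+1,k$ on one side and at $k+1,k,k+1$ on the other. On both sides, the equations together say that $dF_k\subset F_{k+3}$. The crossing values $(a,b,c)$ on the first side and $(c,\,b+ac,\,a)$ on the second give the same final basis vectors

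$$e_{k+2},\qquad e_{k+1}-ce_{k+2},\qquad e_k-ae_{k+1}-be_{k+2}.$$

This bijection of values respects the grading conditions, so the counts agree. ∎

By Theorem A, the augmentation numbers are also Legendrian isotopy invariants.
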